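\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bets}{\mathcal{B}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\eps}{\epsilon}

\title{Optimization of Scoring Rules for Many Tasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded scoring rules for an agent who decides, task by task, whether to pay for information. The tasks are independent, and their states, priors and signals are otherwise arbitrary. We give a formula, correct up to a universal constant, for the smallest budget that incentivizes effort on a given set of tasks. A simple mechanism attains it: the agent places a logarithmic bet on each task, and the bets are settled in a fixed order with stakes that shrink as the running score moves away from zero. With a budget larger by any fixed factor $1+\eps$, such bets obtain a constant fraction of the optimal value, even when effort costs are private. Without the extra budget, the optimal value for $n$ true/false tasks is NP-hard to approximate within $n^{1-\zeta}$ for every $\zeta>0$.
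\end{abstract}

\section{Introduction}

Information is often produced one piece at a time. A student decides which topics to study, a referee which proofs to check, and a labeler which images to examine closely. The principal who wants this work done observes neither the effort nor what it revealed. She can only compare the agent's reports with outcomes that are verified later, and the grade or bonus she can offer is capped. How much effort can a capped reward buy, and which scoring rule buys it?

\citet{LHSW22} posed this question as an optimization problem over scoring rules. For an agent with a single effort decision, they showed that a betting mechanism is optimal and that linking the dimensions of the state can be far better than scoring them separately. \citet{HSLW23} gave the agent a separate effort decision for each of $n$ tasks. They obtained a constant approximation when every task is a fair coin that effort either reveals exactly or does not reveal at all. They left three directions open within the Bayesian model: general signals, tasks whose states are themselves multi-dimensional, and private costs.

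General signals create a new difficulty. Linking many tasks under a cap makes the total score a nonlinear function of the results on the individual tasks, and an agent who faces a nonlinear reward cares about risk. When a signal is weak, the expected profit from betting on it can be much smaller than the premium he attaches to the risk of the bet. His reports are then driven by the shape of the reward, and the signal is worth nothing to him. This paper shows how to link tasks without creating that distortion, and uses the construction to address all three directions.

\paragraph{Main Results.}
Our first result identifies the optimal budget. Let $c_i$ be the cost of task $i$. Let $\ell_i$ be the ratio of the posterior probability of a state to its prior probability, minus one, with the signal and the state drawn independently. Define $H_i(\lambda)=\E\min\{\lambda\ell_i^2,|\ell_i|\}$. We prove that the smallest budget with which any scoring rule incentivizes effort on every task in a set $\Psi$ is within a universal constant of
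\begin{equation}\label{eq:phi}
\Phi(\Psi)=\inf_{\lambda_i\ge 1}\ \max\Big\{\sum_{i\in\Psi}\lambda_i c_i,\ \max_{i\in\Psi}\frac{c_i}{H_i(\lambda_i)}\Big\}
\end{equation}
(Theorem~\ref{thm:budget}). The constant does not depend on the number of tasks, the number of states, the priors or the signals. The formula says that hidden effort turns the problem into a knapsack problem with inflated costs. A task consumes its cost times a \emph{leverage} $\lambda_i$, which is large when the task can only be paid for by large bets on weak signals.

The bound is attained by a \emph{staged betting mechanism}. On each task the agent places a bet that pays according to a censored logarithmic score. The principal settles the bets in increasing order of leverage, and scales each one down if the running score has strayed from zero. Our main technical result, Theorem~\ref{thm:link}, shows that every task keeps nearly all of its stand-alone incentive in this mechanism, however the agent combines shirking with misreporting.

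We then let the principal choose the tasks to maximize a submodular value. Given a budget of $1+\eps$, she can find in polynomial time a staged betting mechanism that obtains an $\Omega(\eps^4)$ fraction of the best value attainable with budget one (Theorem~\ref{thm:value}). The extra budget cannot be removed. With budget exactly one, the family of sets that can be incentivized may be the family of independent sets of any graph without isolated vertices, even if every task is a fair coin (Theorem~\ref{thm:hard}). Hence the exact-budget guarantee of \citet{HSLW23} does not extend to general signals unless $\mathrm{P}=\mathrm{NP}$.

Finally, the approach survives two changes to the agent. If values are additive and his costs are private and independent, a single rule with budget $1+\eps$ competes with a principal who knows the costs (Theorem~\ref{thm:private}). If he chooses tasks adaptively, a staged betting mechanism with a constant factor more budget obtains a constant fraction of the optimal value (Theorem~\ref{thm:seq}).

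\paragraph{Related Work.}
Our model is that of \citet{HSLW23} with the restrictions on states and signals removed. They show that the exact problem is NP-hard, and that the better of a truncated separate rule and a threshold rule is a constant approximation in their setting, also for sequential effort. From them we take the device of simulating the signals of some tasks in order to isolate the others. The idea of presenting a bounded rule as a menu of bets that are unprofitable under the prior is due to \citet{LHSW22}. Other work optimizes the incentive to learn about a single state \citep{CY21,NNW21,PW22,LL23}. The benefit of linking decisions goes back to \citet{JS07}, and the comparison of simple and optimal mechanisms follows \citet{BILW20}.

In contract theory, \citet{Laux01} shows that bundling tasks reduces the agent's rent, and \citet{STR23} relate minimum budgets to hypothesis tests. The closest result is by \citet{STT26}. For independent tasks that succeed or fail publicly, they give a $10$-approximation to the minimum budget, and their analysis also involves the variance of the contract. Their agent observes no signal and makes no report. Ours chooses each report after seeing all of his signals, which is the source of the difficulty described above.

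Several of our ingredients are classical. The logarithmic score is due to \citet{Good52}, censored likelihood ratios to \citet{Huber65}, and the reading of likelihood ratios as bets is developed by \citet{Shafer21}. Lemma~\ref{lem:basic}(ii) is a form of the Bernstein condition for exp-concave losses \citep[see][]{EGMRW15}. The variance bound in Lemma~\ref{lem:necessary} is the usual limit on the joint influence of independent variables \citep[cf.][]{AS00}. Our treatment of private costs adapts the proportional shares of \citet{Singer10}.

\section{Application to Exam Grading}\label{sec:exam}

An exam has $n$ true/false questions with independent uniform answers, and the grade lies in $[0,1]$. Studying for question $i$ costs $c_i$. With probability $p_i$ it yields a hint, which is correct with probability $(1+\delta_i)/2$, and otherwise it yields nothing. The instructor wants the student to study for every question.

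\paragraph{Identical Questions.}
Suppose that all questions have the same parameters $c$, $p$ and $\delta$. If each correct answer earns $1/n$, studying for a question is worth $p\delta/(2n)$. The max-over-separate rule of \citet{LHSW22} lets the student pick one question to be graded on. Under this rule the last question he studies for is worth $p(1-p)^{n-1}\delta/2\le\delta/(2n)$. Our results show that the largest cost that any grading scheme can support is
\[
\Theta\Big(\min\Big\{\frac1n,\ \delta\sqrt{\frac pn},\ p\delta\Big\}\Big).
\]
When $1/p\le n\le 1/(p\delta^2)$, the middle term is the smallest. In this range the optimal scheme beats separate grading by a factor of order $\sqrt{n/p}$, and beats grading one question by a factor of order at least $\sqrt{np}$. The student receives about $np$ hints and should stake about $1/\sqrt{np}$ on each. The total stake exceeds the range of the grade, but wins and losses mostly cancel.

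\paragraph{Different Questions.}
In general, Corollary~\ref{cor:exam} shows that the range of grades that is needed has order
\begin{equation}\label{eq:exam}
\sum_i c_i\;+\;\Big(\sum_i\frac{c_i^2}{p_i\delta_i^2}\Big)^{1/2}+\;\max_i\frac{c_i}{p_i\delta_i}.
\end{equation}
The first term compensates the student for his effort, and the last is the requirement of the most demanding question alone. The middle term is the price of noise. If hints are never wrong, as in \citet{HSLW23}, it is at most the geometric mean of the other two and plays no role.

To see why the middle term is hard to attain, suppose that the instructor adds up the bets and passes the total through a bounded increasing function. A stake of $x$ on a hint earns $x\delta_i$ in expectation. The curvature of the function changes the worth of this bet by an amount of order $x^2$ times the curvature, and for small $\delta_i$ that change can swamp the gain. Our mechanism settles the questions one at a time and leaves the most delicate ones for last. The curvature that a bet faces then comes only from the profit on later bets, and those profits are small.

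\section{Preliminaries}\label{sec:model}

There are $n$ tasks. Task $i$ has a state $\omega_i$ in a finite set $\Omega_i$, with a full-support prior $D_i$. By paying $c_i>0$ the agent \emph{studies} the task and observes a signal $\sigma_i$. The signal takes finitely many values, each with positive probability, and induces a posterior $G_{\sigma_i}$. The pairs $(\omega_i,\sigma_i)$ are independent across tasks and otherwise arbitrary. In particular, $\omega_i$ may be a vector with correlated coordinates. For a set $T$ of tasks we write $c(T)=\sum_{i\in T}c_i$ and $\sigma_T=(\sigma_i)_{i\in T}$.

\begin{definition}[Scoring rule]
A \emph{scoring rule with budget $B$} is a function $S(r,\omega)\in[0,B]$ of a report $r$ and the state profile $\omega$, such that every belief about $\omega$ has an optimal report.
\end{definition}

We allow any report space. A rule can always be made proper for eliciting the full distribution: ask for the agent's belief and submit an optimal report on his behalf. This leaves his incentives for effort unchanged, so we describe our rules in their indirect form.

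\paragraph{Multi-task Effort Model.}
The agent chooses a set $T$, observes $\sigma_T$, and reports. His interim and ex ante expected scores are
\[
u(\sigma_T)=\max_r\E[S(r,\omega)\mid\sigma_T],\qquad V(T)=\E\,u(\sigma_T).
\]
Since he can ignore a signal, $\E_{\sigma_i}u(\sigma_T,\sigma_i)\ge u(\sigma_T)$ for all $i\notin T$.

\begin{definition}[Implementation]
A scoring rule \emph{implements} $\Psi$ if $\Psi$ maximizes $V(T)-c(T)$ over all sets $T$. It implements $\Psi$ \emph{strictly} if $\Psi$ is the only maximizer. The infimum of the budgets of rules that implement $\Psi$ is denoted $B^*(\Psi)$.
\end{definition}

The principal's value $v(T)$ is monotone and subadditive, with $v(\emptyset)=0$. We write $\OPT$ for the largest value of a set that can be implemented with budget one.

\section{Single-task Scoring Rules}\label{sec:single}

This section introduces a one-parameter family of bets for a single task, and shows that these bets can reproduce the incentive that any scoring rule gives to that task. We drop the task index where possible. Fix a \emph{range} $(a,b)\in(0,1]^2$, and write $\lb=\max\{\lambda,1\}$.

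\begin{definition}[Censored logarithmic bets]\label{def:bets}
The set $\bets(\lambda)$ of bets with \emph{leverage} $\lambda>0$ consists of the functions $X:\Omega\to\mathbb R$ with
\[
-a\min\{\lambda,1\}\le X\le b\min\{\lambda,1\}\qquad\text{and}\qquad \E_{D}\,e^{X/\lambda}\le 1.
\]
The \emph{profit} of a belief $G$ is $g(G)=\max_{X\in\bets(\lambda)}\E_GX$. The \emph{gain} of the task is $\Gamma(\lambda)=\E_\sigma\, g(G_\sigma)$, and its \emph{size} is $w=\lb\,\Gamma(\lambda)$.
\end{definition}

In words, the agent announces a forecast $Q$ of total mass at most one and receives $\lambda\log(Q(\omega)/D(\omega))$. The forecast must be close enough to the prior that this amount stays in the allowed range. High leverage makes the agent bet heavily on small changes in his belief.

For the next lemma let $\ell_\sigma(\omega)=G_\sigma(\omega)/D(\omega)-1$ and
\[
H(\lambda)=\E_\sigma\,\E_{\omega\sim D}\min\{\lambda\,\ell_\sigma(\omega)^2,\ |\ell_\sigma(\omega)|\}.
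\]
This quantity behaves like a $\chi^2$-divergence for weak signals and like a total variation distance for strong ones. The proofs for this section are in Appendix~\ref{apx:single}.

\begin{lemma}\label{lem:basic}
Censored logarithmic bets have the following properties.
\begin{enumerate}
\item[(i)] $g(G)\ge0$ for all $G$, and $g(D)=0$.
\item[(ii)] For every belief $G$ and every $X\in\bets(\lambda)$, we have $\frac12\E_GX+\frac1{9\lb}\E_GX^2\le g(G)$.
\item[(iii)] $\Gamma(\lambda)$ is nondecreasing, $\Gamma(\lambda)/\lambda$ is nonincreasing, and $\Gamma(\lambda)\le\lambda$. In particular, $\Gamma$ is continuous.
\item[(iv)] If $a=b=1$ and $\lambda\ge1$, then $H(\lambda)/4\le\Gamma(\lambda)\le H(\lambda)$.
\end{enumerate}
\end{lemma}

Part (ii) is the reason for using the logarithm. It says that a bet whose second moment is much larger than $\lb\, g(G)$ loses an amount proportional to that second moment divided by $\lb$. An agent whose taste for risk is small compared with $1/\lb$ therefore does not gamble.

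The next lemma shows that any family of bets with a small second moment can be replaced by logarithmic bets.

\begin{lemma}\label{lem:convert}
Let $X(\sigma,\omega)\in[-a,b]$ satisfy $\E_{\omega\sim D}X(\sigma,\omega)\le0$ for every signal $\sigma$. Suppose that $\E X=c>0$ and $\E X^2\le y$ under the joint distribution of $(\sigma,\omega)$. Then $\Gamma(\lambda)\ge(1-1/\lambda)(c-y/\lambda)$ for all $\lambda\ge2$.
\end{lemma}

A scoring rule for many tasks induces such a family on each task, by averaging over the other tasks. The variances of the induced bets add up to at most the variance of the score. This gives a necessary condition for implementation.

\begin{lemma}\label{lem:necessary}
Suppose that $\Psi$ can be implemented with budget one. Then there are numbers $\beta_i\in[0,1]$ and $y_i\ge c_i$ for $i\in\Psi$, with $\sum_{i\in\Psi}y_i\le5/4$, such that the following holds. For every $\eps\in(0,1/2]$ and every range with $a\ge\beta_i$ and $b\ge1-\beta_i$,
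\[
\Gamma_i\Big(\frac{y_i}{\eps c_i}\Big)\ge(1-\eps)^2c_i .
\]
\end{lemma}

\section{Multi-task Scoring Rules}\label{sec:multi}

We now show that the necessary condition of Lemma~\ref{lem:necessary} is nearly sufficient. The proofs for this section are in Appendix~\ref{apx:multi}.

\subsection{Staged Betting Mechanism}

For a \emph{window} $R>0$, define the stake function $h(z)=\max\{1-z^2/R^2,\,0\}^3$.

\begin{definition}[Staged betting]\label{def:staged}
A \emph{staged betting mechanism} is given by a set $\Psi$, a range $(a,b)$, a leverage $\lambda_i$ for each $i\in\Psi$, a window $R$, and a scale $\alpha>0$. Number the tasks of $\Psi$ as $1,\dots,d$ so that $\lambda_1\le\dots\le\lambda_d$. The agent submits a bet $X_k\in\bets_k(\lambda_k)$ for every task $k$. After the states are realized, the principal computes
\[
Z_0=0,\qquad Z_k=Z_{k-1}+h(Z_{k-1})\,X_k(\omega_k),
\]
and awards the score $\alpha(Z_d+a+R)$.
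\end{definition}

The running score stops moving once it leaves $(-R,R)$, so it always lies in $[-a-R,\,b+R]$. The budget is therefore $\alpha(a+b+2R)$. All bets are submitted at once, and the stages are only a way of computing the score. Apart from the priors, the mechanism depends on each task through a single number.

Write $g_i$, $\Gamma_i$ and $w_i$ for the profit, gain and size of task $i$ at leverage $\lambda_i$. For $T\subseteq\Psi$ let
\[
W(\sigma_T)=\sum_{j\in T}\lb_j\,g_j(G_{\sigma_j}),\qquad w(T)=\E\,W(\sigma_T)=\sum_{j\in T}w_j .
\]

\begin{theorem}\label{thm:link}
Consider a staged betting mechanism, and let $\rho=\min\{R,R^2\}$. For every $T\subseteq\Psi$, every $i\in\Psi\setminus T$ and every realization $\sigma_T$,
\[
\E_{\sigma_i}u(\sigma_T,\sigma_i)-u(\sigma_T)\ \ge\ \alpha\,\Gamma_i\Big(1-\frac{200\,W(\sigma_T)}{\rho}\Big).
\]
Consequently, $V(T\cup\{i\})-V(T)\ge\alpha\,\Gamma_i\,(1-200\,w(T)/\rho)$.
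\end{theorem}

If this lower bound exceeds $c_i$ for all $T$ and $i$, the mechanism implements $\Psi$ strictly. Indeed, adding any missing task of $\Psi$ is then profitable, and tasks outside $\Psi$ are worthless to the agent.

\paragraph{Proof Sketch.}
The error in the theorem is relative to $\Gamma_i$, however small $\Gamma_i$ is. To achieve this we must keep the curvature faced by bet $k$ well below $1/\lb_k$. Consider the expected final score as a function of $Z_k$. If all later bets were fair, this function would be exactly linear. Its curvature is therefore controlled by the expected profit of the later bets. Later tasks have higher leverage, so their total profit is at most $W/\lb_k$, which is the scale that we need.

The agent could try to create curvature by gambling on later tasks. We rule this out by backward induction. If the bets after $k$ are moderate, the curvature at $k$ is small. By Lemma~\ref{lem:basic}(ii), bet $k$ is then either moderate or no better than the zero bet. Hence some optimal report contains only moderate bets, and has no bet on an unstudied task. Under this report the stake is close to one on average. The agent can therefore study task $i$, add its stand-alone optimal bet, and collect almost all of $\Gamma_i$.

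\subsection{The Optimal Budget}

\begin{theorem}\label{thm:budget}
For every set $\Psi$ of independent tasks, the quantity $\Phi(\Psi)$ in \eqref{eq:phi} satisfies
\[
\tfrac14\,\Phi(\Psi)\ \le\ B^*(\Psi)\ \le\ 1632\,\Phi(\Psi).
\]
Moreover, every budget above $1632\,\Phi(\Psi)$ suffices for a staged betting mechanism to implement $\Psi$ strictly.
\end{theorem}

\begin{corollary}\label{cor:exam}
In the exam of Section~\ref{sec:exam}, $B^*([n])$ is within a universal constant of \eqref{eq:exam}.
\end{corollary}

\paragraph{Interpretations.}
We have not optimized the constants. What matters is that they are universal, so that the formula identifies the features of a task that affect the budget. The state space and the signal enter only through the concave function $H_i$. Given a target budget, task $i$ needs the leverage at which $H_i$ reaches its cost as a fraction of that budget. It then uses up $\lambda_ic_i$. For tasks that need only leverage one, hidden effort costs at most a constant factor more than observable effort.

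\subsection{Approximately Optimal Sets of Tasks}

When the principal may drop tasks, almost no extra budget is required.

\begin{theorem}\label{thm:value}
Let $\eps\in(0,1)$. Every set that can be implemented with budget one can be partitioned into $O(\eps^{-4})$ sets, each of which is strictly implemented by a staged betting mechanism with budget $1+\eps$. One of these mechanisms therefore has value $\Omega(\eps^4)\cdot\OPT$. If $v$ is submodular and given by a value oracle, a mechanism with this guarantee can be computed in time polynomial in the input size and $1/\eps$.
\end{theorem}

The proof uses a narrow window and a range of total length close to one. By Theorem~\ref{thm:link}, any set of small total size is then implemented. Choosing the tasks becomes a knapsack problem in the sizes.

\subsection{Inapproximation at the Exact Budget}

\begin{theorem}\label{thm:hard}
Given a graph on $[n]$ without isolated vertices, one can construct in polynomial time $n$ independent tasks with uniform binary states such that the sets implementable with budget one are exactly the independent sets of the graph. Consequently, for every $\zeta>0$ it is NP-hard to approximate $\OPT$ within a factor $n^{1-\zeta}$, even when $v(T)=|T|$.
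\end{theorem}

The best single task is an $n$-approximation, so the exponent is tight. The construction rests on the fact that two hints arriving together compete for the same range of scores. Each edge of the graph is assigned its own hint strength, and two tasks interfere noticeably only if they share a strength. Costs are set so close to the single-task limit that any noticeable interference is fatal. The margins involved are exponentially small, which is why a little extra budget removes the obstacle.

\section{Private Costs and Sequential Effort}\label{sec:extensions}

Theorem~\ref{thm:link} does not mention costs, and it holds after every realization of the signals. These two features give two extensions, which are proved in Appendix~\ref{apx:extensions}.

\subsection{Private Costs}

Suppose that the costs are independent positive random variables with known finite supports and distributions, and that only the agent observes them. Let $\OPT(c)$ be the optimal value at budget one when the cost vector $c$ is known. No procedure with budget one that first screens the agent by his costs can obtain more than $\E\,\OPT(c)$. We assume that the agent breaks ties in the principal's favor.

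\begin{theorem}\label{thm:private}
Let $v(T)=\sum_{i\in T}v_i$ with all $v_i>0$, and let $\eps\in(0,1)$. There is a scoring rule with budget $1+\eps$ whose expected value is $\Omega(\eps^5)\cdot\E\,\OPT(c)$. It is either a staged betting mechanism or a rule in which the agent chooses one task and places one censored logarithmic bet on it.
\end{theorem}

The principal sets the leverages so that the size of each task is proportional to its value. The agent then either studies every task that is cheap for him, or studies so much that the principal is already satisfied.

\subsection{Sequential Effort}

Suppose now that costs are known, and that the agent sees each signal before deciding which task to study next or whether to stop. Let $\OPT_{\rm seq}$ be the supremum of the expected value of the studied set, over all rules with budget one and all optimal strategies. In the spirit of \citet{HSLW23}, call a strategy \emph{reasonable} if it never stops when studying one more task and then stopping would be strictly better. Every optimal strategy is reasonable.

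\begin{theorem}\label{thm:seq}
There is a staged betting mechanism with budget $O(1)$ under which every reasonable strategy yields expected value at least $\OPT_{\rm seq}/34$.
\end{theorem}

Throughout, each task has one experiment, which the agent either runs or skips. If a task offers several experiments, a cheap one may earn a large profit while the decision to refine it remains delicate. Ordering the tasks by leverage then no longer controls the curvature. Whether the optimal budget still decomposes across tasks in that model is an open question.

\begin{thebibliography}{99}

\bibitem[Al-Najjar and Smorodinsky(2000)]{AS00}
N.~Al-Najjar and R.~Smorodinsky. Pivotal players and the characterization of influence. \emph{Journal of Economic Theory}, 92(2), 2000.

\bibitem[Babaioff et~al.(2020)]{BILW20}
M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. \emph{Journal of the ACM}, 67(4), 2020.

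\bibitem[Chen and Yu(2021)]{CY21}
Y.~Chen and F.-Y. Yu. Optimal scoring rule design under partial knowledge. arXiv:2107.07420, 2021.

\bibitem[Good(1952)]{Good52}
I.~J. Good. Rational decisions. \emph{Journal of the Royal Statistical Society B}, 14(1), 1952.

\bibitem[Hartline et~al.(2023)]{HSLW23}
J.~D. Hartline, L.~Shan, Y.~Li, and Y.~Wu. Optimal scoring rules for multi-dimensional effort. In \emph{COLT}, 2023. arXiv:2211.03302.

\bibitem[Huber(1965)]{Huber65}
P.~J. Huber. A robust version of the probability ratio test. \emph{Annals of Mathematical Statistics}, 36(6), 1965.

\bibitem[Jackson and Sonnenschein(2007)]{JS07}
M.~O. Jackson and H.~F. Sonnenschein. Overcoming incentive constraints by linking decisions. \emph{Econometrica}, 75(1), 2007.

\bibitem[Laux(2001)]{Laux01}
C.~Laux. Limited-liability and incentive contracting with multiple projects. \emph{RAND Journal of Economics}, 32(3), 2001.

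\bibitem[Li et~al.(2022)]{LHSW22}
Y.~Li, J.~D. Hartline, L.~Shan, and Y.~Wu. Optimization of scoring rules. In \emph{EC}, 2022. arXiv:2007.02905.

\bibitem[Li and Libgober(2023)]{LL23}
Y.~Li and J.~Libgober. Incentivizing forecasters to learn: Summarized vs.\ unrestricted advice. arXiv:2310.19147, 2023.

\bibitem[Neyman et~al.(2021)]{NNW21}
E.~Neyman, G.~Noarov, and S.~M. Weinberg. Binary scoring rules that incentivize precision. In \emph{EC}, 2021.

\bibitem[Papireddygari and Waggoner(2022)]{PW22}
M.~Papireddygari and B.~Waggoner. Contracts with information acquisition, via scoring rules. In \emph{EC}, 2022.

\bibitem[Saig et~al.(2023)]{STR23}
E.~Saig, I.~Talgam-Cohen, and N.~Rosenfeld. Delegated classification. In \emph{NeurIPS}, 2023.

\bibitem[Saig et~al.(2026)]{STT26}
E.~Saig, I.~Talgam-Cohen, and Y.~Tolkowsky. Multitask contracts: Realizing the value of bundling. arXiv:2612.06008, 2026.

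\bibitem[Shafer(2021)]{Shafer21}
G.~Shafer. Testing by betting: A strategy for statistical and scientific communication. \emph{Journal of the Royal Statistical Society A}, 184(2), 2021.

\bibitem[Singer(2010)]{Singer10}
Y.~Singer. Budget feasible mechanisms. In \emph{FOCS}, 2010.

\bibitem[Sviridenko(2004)]{Svi04}
M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Operations Research Letters}, 32(1), 2004.

\bibitem[van Erven et~al.(2015)]{EGMRW15}
T.~van Erven, P.~Gr\"unwald, N.~Mehta, M.~Reid, and R.~Williamson. Fast rates in statistical and online learning. \emph{Journal of Machine Learning Research}, 16, 2015.

\bibitem[Zuckerman(2007)]{Zuc07}
D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing}, 3, 2007.

\end{thebibliography}

\appendix

\section{Single-task Scoring Rules}\label{apx:single}

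\subsection{Proof of Lemma~\ref{lem:basic}}

(i) The zero bet belongs to $\bets(\lambda)$. By Jensen's inequality, every bet has $\E_DX\le0$.

(ii) Let $Y=\lambda\log\frac{1+e^{X/\lambda}}2$. It lies between $0$ and $X$, and $\E_De^{Y/\lambda}\le1$, so $Y\in\bets(\lambda)$. For $|x|\le1$,
\[
\log\frac{1+e^x}2=\frac x2+\log\cosh\frac x2\ge\frac x2+\frac{x^2}8-\frac{x^4}{192}\ge\frac x2+\frac{x^2}9 .
\]
Since $|X|\le\lambda$, we get $g(G)\ge\E_GY\ge\frac12\E_GX+\frac1{9\lambda}\E_GX^2$. Finally, $\lambda\le\lb$.

(iii) Let $\lambda<\lambda'$. Jensen's inequality gives $\bets(\lambda)\subseteq\bets(\lambda')$. Since $(\lambda/\lambda')\min\{\lambda',1\}\le\min\{\lambda,1\}$, we also have $(\lambda/\lambda')\bets(\lambda')\subseteq\bets(\lambda)$. Every bet in $\bets(\lambda)$ is at most $\lambda$.

(iv) Fix a posterior $G$, and put $\ell=G/D-1$ and $H_G=\E_D\min\{\lambda\ell^2,|\ell|\}$. It suffices to show that $H_G/4\le g(G)\le H_G$.

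For $|x|\le1$ we have $e^x\ge1+x+x^2/3$. Thus every bet satisfies $\E_DX\le-\E_DX^2/(3\lambda)$, and
\[
\E_GX=\E_D[\ell X]+\E_DX\le\E_D\Big[\ell X-\frac{X^2}{3\lambda}\Big]\le\E_D\min\Big\{|\ell|,\frac{3\lambda\ell^2}4\Big\}\le H_G .
\]
For the lower bound, let $X_0$ be $\lambda\ell$ clipped to $[-1,1]$. Then $\E_D[\ell X_0]=H_G$. Also $X_0^2\le\lambda\ell X_0$, so $\E_DX_0^2\le\lambda H_G$. The function $X=X_0/2-\lambda\log\E_De^{X_0/(2\lambda)}$ takes values in $[-1,1]$ and satisfies $\E_De^{X/\lambda}=1$, so it is a bet. Using $e^x\le1+x+x^2$ for $|x|\le1$ and $\log(1+x)\le x$, we obtain
\[
\E_GX\ge\frac{\E_DX_0+H_G}2-\frac{\E_DX_0}2-\frac{\E_DX_0^2}{4\lambda}\ge\frac{H_G}4. \qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:convert}}

For each signal $\sigma$, let $Y(\sigma,\cdot)=(\lambda-1)\log(1+X(\sigma,\cdot)/\lambda)$. Since $x-x^2\le\log(1+x)\le x$ for $|x|\le1/2$,
\[
(1-1/\lambda)(X-X^2/\lambda)\le Y\le(1-1/\lambda)X .
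\]
The right side is at most $b$. The left side is increasing in $X\in[-1,1]$, so it is at least $-(1-1/\lambda)(a+a^2/\lambda)\ge-a$. By Jensen's inequality, $\E_De^{Y/\lambda}=\E_D(1+X/\lambda)^{1-1/\lambda}\le1$. Hence $Y(\sigma,\cdot)\in\bets(\lambda)$, and $\Gamma(\lambda)\ge\E Y\ge(1-1/\lambda)(c-y/\lambda)$. \qed

\subsection{Proof of Lemma~\ref{lem:necessary}}

Let $S$ implement $\Psi$ with budget one, and let $r(\sigma_\Psi)$ be an optimal reporting strategy. Since $V(\Psi)-c(\Psi)\ge V(\emptyset)\ge0$, we have $c(\Psi)\le V(\Psi)\le1$.

For $i\in\Psi$ and every pair $(\sigma_i,\omega_i)$, including pairs of probability zero, define
\[
f_i(\sigma_i,\omega_i)=\E\,S\big(r(\sigma_i,\sigma_{\Psi\setminus\{i\}}),(\omega_i,\omega_{-i})\big)\in[0,1],
\]
where the expectation is over the signals and states of the other tasks. By independence, $f_i$ is the conditional expectation of the realized score $S$ given $(\sigma_i,\omega_i)$. The variables $f_i-V(\Psi)$ are independent and centered, and $\E[(S-V(\Psi))(f_i-V(\Psi))]=\Var f_i$. Bessel's inequality gives
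\[
\sum_{i\in\Psi}\Var f_i\le\Var S\le\tfrac14 .
\]
Set $\beta_i=V(\Psi)-c_i\in[0,1]$ and $y_i=c_i+\Var f_i$. Then $\sum_iy_i\le5/4$.

The agent can skip task $i$ and act as though he had seen any fixed signal $\sigma_i$. Therefore $\E_{\omega_i\sim D_i}f_i(\sigma_i,\omega_i)\le V(\Psi\setminus\{i\})\le\beta_i$. It follows that $X_i=f_i-\beta_i$ takes values in $[-\beta_i,1-\beta_i]$ and has nonpositive mean under the prior for every signal. Under the joint distribution, $\E X_i=c_i$ and $\E X_i^2=\Var f_i+c_i^2\le y_i$. Now apply Lemma~\ref{lem:convert} with $\lambda=y_i/(\eps c_i)\ge1/\eps$. \qed

\section{Multi-task Scoring Rules}\label{apx:multi}

\subsection{Proof of Theorem~\ref{thm:link}}

We may take $\alpha=1$ and ignore the additive constant in the score. Fix $\sigma_T$, and put $W=W(\sigma_T)$ and $\tau=W/\rho$. If $\tau>1/200$, the claimed bound is nonpositive, and it holds because the agent can ignore $\sigma_i$. Assume from now on that $\tau\le1/200$. Note that $W/R\le\tau$ and $W/R^2\le\tau$.

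Given $\sigma_T$, the states are independent. State $\omega_j$ has distribution $G_j=G_{\sigma_j}$ if $j\in T$, and $G_j=D_j$ otherwise. Write $g_j=g_j(G_j)$. Then $g_j=0$ for $j\notin T$, and $\sum_j\lb_jg_j=W$. For a bet $X_j$ write $m_j=\E_{G_j}X_j$ and $q_j=\E_{G_j}X_j^2$. Call the bet \emph{moderate} if
\[
|m_j|\le g_j\qquad\text{and}\qquad q_j\le12\,\lb_jg_j .
\]
The zero bet is always moderate. For $j\notin T$ it is the only moderate bet, because $D_j$ has full support.

The stake function $h$ is twice continuously differentiable. Direct calculation gives
\[
0\le h\le1,\qquad h(z)\ge1-3z^2/R^2,\qquad|h'|\le2/R,\qquad|h''|\le6/R^2 .
\]
Given a profile of bets, let $F_k(z)$ be the expectation of $Z_d-Z_k$ when the recursion is started from $Z_k=z$. Thus $F_d=0$ and
\begin{equation}\label{eq:rec}
F_{k-1}(z)=h(z)m_k+\E\,F_k\big(z+h(z)X_k\big).
\end{equation}
Each $F_k$ is twice continuously differentiable, vanishes for $|z|\ge R$, and depends only on the bets and beliefs for the tasks after $k$. Let $K_k=\sup|F_k''|$. Since $F_k'(\pm R)=0$, we have $\sup|F_k'|\le RK_k$.

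\begin{lemma}\label{lem:curv}
If $X_j$ is moderate for all $j>k$, then $K_k\le12\tau/\lb_k$ and $RK_k\le12\tau$.
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:rec} twice at index $j$. With $h,h',h''$ evaluated at $z$,
\[
F_{j-1}''(z)=h''m_j+\E\big[F_j''(z+hX_j)(1+h'X_j)^2\big]+h''\,\E\big[F_j'(z+hX_j)X_j\big].
\]
We have $\E(1+h'X_j)^2\le1+4|m_j|/R+4q_j/R^2$. Since $|F_j'(z+hX_j)-F_j'(z)|\le K_j|X_j|$, the last expectation is at most $K_j(R|m_j|+q_j)$ in absolute value. Therefore
\[
K_{j-1}\le\frac{6|m_j|}{R^2}+K_j\Big(1+\frac{10|m_j|}R+\frac{10q_j}{R^2}\Big).
\]
The bets after $k$ are moderate, and $\lb_j\ge\lb_k\ge1$ for $j>k$. Hence
\[
\sum_{j>k}|m_j|\le\frac W{\lb_k},\qquad\sum_{j>k}\Big(\frac{10|m_j|}R+\frac{10q_j}{R^2}\Big)\le130\tau\le0.65 .
\]
Unrolling the recursion from $K_d=0$ and using $e^{0.65}<2$ gives $K_k\le12W/(\lb_kR^2)$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:onebet}
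Fix all bets other than bet $k$, and suppose that those after $k$ are moderate. Let $\bar h_k=\E\,h(Z_{k-1})$. Let $\omega_k$ have any distribution, independent of the other states, and let $X$ be a bet with mean $m$ and second moment $q$ under that distribution. Then replacing the zero bet on task $k$ by $X$ changes the expected score by
\[
\bar h_k\,(\kappa m+e),\qquad\text{where}\quad|\kappa-1|\le12\tau\quad\text{and}\quad|e|\le6\tau q/\lb_k .
\]
\end{lemma}

\begin{proof}
Let $Z=Z_{k-1}$, which is independent of $\omega_k$. The change is
\[
\E\big[h(Z)X+F_k(Z+h(Z)X)-F_k(Z)\big].
\]
By Taylor's theorem it equals $m\,\E[h(Z)(1+F_k'(Z))]$ plus a term of absolute value at most $\frac12K_k\,q\,\E\,h(Z)^2\le\frac12K_k\,q\,\bar h_k$. Now apply Lemma~\ref{lem:curv}.
\end{proof}

\begin{lemma}\label{lem:moderate}
Given $\sigma_T$, some optimal profile consists of moderate bets.
\end{lemma}

\begin{proof}
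An optimal profile exists by compactness. Go through its bets in the order $k=d,\dots,1$, keeping the profile optimal and the bets after $k$ moderate. If replacing $X_k$ by zero does not lower the expected score, replace it. Otherwise Lemma~\ref{lem:onebet} gives $\kappa m_k+e>0$, and so
\[
m_k\ge-\frac{6\tau}{1-12\tau}\cdot\frac{q_k}{\lb_k}\ge-\frac{q_k}{30\lb_k}.
\]
By Lemma~\ref{lem:basic}(ii), $g_k\ge(\frac19-\frac1{60})\,q_k/\lb_k\ge q_k/(12\lb_k)$. This bounds $q_k$ as required, and also gives $m_k\ge-g_k$. Finally, $m_k\le g_k$ by the definition of $g_k$. Thus $X_k$ is moderate.
\end{proof}

To finish the proof, take the profile from Lemma~\ref{lem:moderate}. It has $X_i=0$, because $i\notin T$. Since $|z|h(z)\le R$ and $h\le1$, independence gives
\[
\E Z_k^2\le\E Z_{k-1}^2+2R|m_k|+q_k .
\]
Summing over $k$ yields $\E Z_{i-1}^2\le2RW+12W\le14\tau R^2$. Hence $\bar h_i\ge1-42\tau$.

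Now suppose that the agent also observes $\sigma_i$, and let $g=g_i(G_{\sigma_i})$. He can keep all other bets and place on task $i$ a bet with mean $m=g$ under $G_{\sigma_i}$. By Lemma~\ref{lem:basic}(ii), its second moment is at most $4.5\,\lb_ig$. With the zero bet on task $i$, his expected score would still be $u(\sigma_T)$. Lemma~\ref{lem:onebet} therefore gives
\[
u(\sigma_T,\sigma_i)-u(\sigma_T)\ge(1-42\tau)(1-12\tau-27\tau)\,g\ge(1-81\tau)\,g .
\]
Averaging over $\sigma_i$ proves the first claim of the theorem. Averaging that claim over $\sigma_T$ proves the second. \qed

\subsection{Proofs of Theorem~\ref{thm:budget} and Corollary~\ref{cor:exam}}

Both $B^*$ and $\Phi$ scale linearly with the costs. We use the range $a=b=1$.

For the lower bound, rescale so that $\Psi$ is implemented with budget one. Apply Lemma~\ref{lem:necessary} with $\eps=1/2$, and put $\lambda_i=2y_i/c_i\ge2$. By Lemma~\ref{lem:basic}(iv), $H_i(\lambda_i)\ge\Gamma_i(\lambda_i)\ge c_i/4$. Also $\sum_i\lambda_ic_i\le5/2$. Hence $\Phi(\Psi)\le4$.

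For the upper bound, take any $\lambda_i\ge1$ for which the maximum in \eqref{eq:phi} is finite, and rescale so that this maximum equals one. Then $\Gamma_i(\lambda_i)\ge H_i(\lambda_i)/4\ge c_i/4$. By Lemma~\ref{lem:basic}(iii), there is $\lambda_i'\le\lambda_i$ with $\Gamma_i(\lambda_i')=c_i/4$. At these leverages, $w(\Psi)\le\sum_i\lambda_ic_i/4\le1/4$. Take $R=101$ and $\alpha=8$. By Theorem~\ref{thm:link}, the marginal score of task $i$ is always at least $2c_i(1-50/101)>c_i$. So $\Psi$ is strictly implemented, with budget $8(2+202)=1632$. \qed

\medskip
For the corollary, note that $H_i(\lambda)=p_i\min\{\lambda\delta_i^2,\delta_i\}$. The maximum in \eqref{eq:phi} can be made at most $B$ if and only if
\[
c_i\le Bp_i\delta_i\ \text{ for all $i$}\qquad\text{and}\qquad\sum_i\max\Big\{c_i,\frac{c_i^2}{Bp_i\delta_i^2}\Big\}\le B .
\]
These conditions force $B$ to be at least each of the three terms in \eqref{eq:exam}. They hold when $B$ is twice the largest term. \qed

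\subsection{Proof of Theorem~\ref{thm:value}}\label{apx:value}

It suffices to treat $\eps=1/N$ for an integer $N\ge4$ and to obtain budget $1+O(\eps)$. For $k\in[N]$, let the \emph{$k$th range} be $a=k\eps$, $b=1-(k-1)\eps$. It satisfies $a+b=1+\eps$. If $\beta\in[(k-1)\eps,k\eps]$, then $a\ge\beta$ and $b\ge1-\beta$. Write $\Gamma_{ik}$ for the gain of task $i$ in this range, and put $\eta=\eps^3/200$.

\paragraph{Leverages.}
For each $i$ and $k$ we search for a leverage $\lambda_{ik}$ with
\begin{equation}\label{eq:target}
(1-\eps)^3c_i\le\Gamma_{ik}(\lambda_{ik})<(1-\eps)^2c_i ,
\end{equation}
and call $i$ \emph{$k$-eligible} if we find one. The search tries the values $(c_i/4)(1+\eps/4)^j$, $j\ge0$, up to the first one that exceeds $2/(\eps c_i)$. It evaluates $\Gamma_{ik}$ to within a tenth of the length of the interval in \eqref{eq:target}, and accepts a value if the estimate certifies \eqref{eq:target}. Each evaluation solves one convex program for each signal, so the search takes polynomial time.

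The search succeeds whenever $\Gamma_{ik}(2/(\eps c_i))\ge(1-\eps)^2c_i$. Indeed, by Lemma~\ref{lem:basic}(iii) the first gain lies below the interval. As long as the gains are below the top of the interval, each step raises them by at most a quarter of its length. So one of them falls in the middle half of the interval.

\paragraph{Feasible sets are implemented.}
Call a set $A$ \emph{$k$-feasible} if its tasks are $k$-eligible and
\[
\sum_{i\in A}\min\{\eta,\ \lb_{ik}c_i\}\le\eta .
\]
Use the staged betting mechanism for $A$ with the $k$th range, leverages $\lambda_{ik}$, window $R=\eps$ and scale $\alpha=(1-\eps)^{-5}$. Either $A$ has at most one element, or $w(A)\le\sum_{i\in A}\lb_{ik}c_i\le\eta$. In both cases $w(T)\le\eta$ for every proper subset $T$ of $A$. By Theorem~\ref{thm:link}, the marginal score of task $i$ is at least $\alpha(1-\eps)^4c_i>c_i$. So $A$ is strictly implemented, with budget $\alpha(1+3\eps)=1+O(\eps)$.

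\paragraph{Partition.}
Let $\Psi$ be implementable with budget one, and take $\beta_i$ and $y_i$ from Lemma~\ref{lem:necessary}. Assign each $i\in\Psi$ to a class $k$ with $\beta_i\in[(k-1)\eps,k\eps]$. Since $y_i\le5/4$, that lemma shows that $i$ is $k$-eligible. By \eqref{eq:target} and the monotonicity of the gain, it also shows that $\lambda_{ik}<y_i/(\eps c_i)$. The right side exceeds one, so $\lb_{ik}c_i\le y_i/\eps$. These numbers sum to at most $5/(4\eps)$.

Pack each class into bins of capacity $\eta$ by first fit, giving task $i$ the weight $\min\{\eta,\lb_{ik}c_i\}$. In each class at most one bin is at most half full. This partitions $\Psi$ into at most $N+5/(2\eps\eta)=N+500\eps^{-4}$ feasible sets. By subadditivity, some feasible set has value $\Omega(\eps^4)\cdot\OPT$.

\paragraph{Algorithm.}
A monotone submodular function can be maximized subject to one knapsack constraint within a factor $1-1/e$ in polynomial time \citep{Svi04}. Apply this algorithm to the $k$-feasible sets for each $k$, and output the best set found. \qed

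\subsection{Proof of Theorem~\ref{thm:hard}}

Number the edges $1,\dots,m$, and let $E_i$ be the set of edges at vertex $i$. Put
\[
M=10n^3,\qquad p_k=M^{k-m-1},\qquad\delta_k=M^{-2k},\qquad\gamma=M^{-2m-2}.
\]
Then $\sum_kp_k<1$ and $\delta_k\le1/4$. Moreover $p_k^2\delta_k=\gamma$, and $p_kp_l\min\{\delta_k,\delta_l\}\le\gamma/M$ for $k\ne l$.

Task $i$ has a uniform state $\omega_i\in\{-1,1\}$. For each $k\in E_i$, with probability $p_k$ its signal consists of the label $k$ and a sign that equals $\omega_i$ with probability $(1+\delta_k)/2$. With the remaining probability the signal is uninformative. Let $x_i$ be the posterior mean of $\omega_i$, and let $d_i=|x_i|$. Thus $d_i=\delta_k$ with probability $p_k$ for each $k\in E_i$, and $d_i=0$ otherwise. Set
\[
c_i=\tfrac12\big(\E d_i-\gamma/8\big).
\]
This is positive because $E_i$ is nonempty. All of these numbers have polynomially many bits. By construction,
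\begin{equation}\label{eq:overlap}
\E\min\{d_i,d_j\}\ge\gamma\ \text{ if $i,j$ are adjacent},\qquad\E\min\{d_i,d_j\}\le\frac{n^2\gamma}M=\frac{\gamma}{10n}\ \text{ otherwise}.
\end{equation}

\paragraph{Independent sets are implementable.}
Let $I$ be a nonempty independent set. Let the agent name one task of $I$ and guess its state, and award $1$ for a correct guess and $0$ otherwise. For $T\subseteq I$ we have $V(T)=\frac12+\frac12\E\max_{j\in T}d_j$, where an empty maximum is zero. For $i\in I\setminus T$,
\[
V(T\cup\{i\})-V(T)\ge\tfrac12\Big(\E d_i-\sum_{j\in T}\E\min\{d_i,d_j\}\Big)\ge\tfrac12\big(\E d_i-\gamma/10\big)>c_i .
\]
Hence $I$ is implemented. The empty set is implemented by a constant rule.

\paragraph{Other sets are not.}
Suppose that a rule $S$ with budget one implements a set $\Psi$ containing adjacent tasks $i$ and $j$. Let $r(\sigma)$ be an optimal report for $\sigma=\sigma_\Psi$. Let $f_\sigma(\omega_i,\omega_j)\in[0,1]$ be the average of $S(r(\sigma),\omega)$ over the other states under their posteriors.

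Relative to the uniform distribution, the posterior of $(\omega_i,\omega_j)$ has density $(1+x_i\omega_i)(1+x_j\omega_j)$. An agent who skips task $i$ can draw a substitute for $\sigma_i$ from its marginal distribution and still report $r(\sigma)$. For him the density is $1+x_j\omega_j$. The same holds with $i$ and $j$ exchanged. Adding the two incentive constraints gives
\[
c_i+c_j\le\E_\sigma\,\E_{\rm unif}[f_\sigma L],\qquad L=x_i\omega_i+x_j\omega_j+2x_ix_j\omega_i\omega_j .
\]
Under the uniform distribution $L$ has mean zero, and $\E_{\rm unif}|x_i\omega_i+x_j\omega_j|=\max\{d_i,d_j\}$. Since $d_i,d_j\le1/4$,
\[
\E_{\rm unif}[f_\sigma L]\le\tfrac12\E_{\rm unif}|L|\le\tfrac12\max\{d_i,d_j\}+d_id_j\le\tfrac12(d_i+d_j)-\tfrac14\min\{d_i,d_j\}.
\]
By \eqref{eq:overlap}, $c_i+c_j\le\frac12(\E d_i+\E d_j)-\gamma/4$. But $c_i+c_j=\frac12(\E d_i+\E d_j)-\gamma/8$, a contradiction.

For every $\zeta>0$, it is NP-hard to approximate the size of a largest independent set within $n^{1-\zeta}$ \citep{Zuc07}. Isolated vertices can be removed beforehand and added back afterwards, so the hardness claim follows. \qed

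\section{Private Costs and Sequential Effort}\label{apx:extensions}

\subsection{Proof of Theorem~\ref{thm:private}}

Use $\eps=1/N$, $\eta=\eps^3/200$ and the $N$ ranges of Appendix~\ref{apx:value}. For each cost vector $c$, choose an optimal set at budget one and split it into classes $\Psi_1(c),\dots,\Psi_N(c)$ according to the numbers $\beta_i$, as in that appendix. Some class $k$ satisfies
\[
\mu:=\E\,v(\Psi_k(c))\ge\eps\,\E\,\OPT(c).
\]
We may assume that $\mu>0$. Fix the $k$th range. Discard the tasks whose gain is identically zero, since by Lemma~\ref{lem:necessary} they never belong to $\Psi_k(c)$.

Put $\theta=\eps^4\mu/500$. By Lemma~\ref{lem:basic}(iii), the size of each remaining task is continuous in its leverage and takes every positive value. Choose $\lambda_i$ so that $w_i=\eta v_i/\theta$. Define the set of cheap tasks
\[
A(c)=\{i:(1-\eps)^2c_i\le\Gamma_i(\lambda_i)\}.
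\]
The events $i\in A(c)$ are independent. Let $z_i$ denote their probabilities.

If $i\in\Psi_k(c)\setminus A(c)$, then Lemma~\ref{lem:necessary} and monotonicity give $\lb_i\le y_i/(\eps c_i)$, and so $w_i\le y_i/\eps$. Therefore
\[
v\big(\Psi_k(c)\setminus A(c)\big)\le\frac\theta\eta\cdot\frac5{4\eps}=\frac\mu2 .
\]
Taking expectations gives $\sum_iz_iv_i\ge\mu/2$. We distinguish two cases.

\paragraph{Case 1: $\sum_iz_i\min\{v_i,\theta\}\ge\theta/2$.}
Use the staged betting mechanism on all remaining tasks, with $R=\eps$ and $\alpha=(1-\eps)^{-4}$. Let $T$ be a best response at costs $c$. If $v(T)\le\theta$, then $w(T)\le\eta$. By Theorem~\ref{thm:link}, any $i\in A(c)\setminus T$ would then have marginal score at least $\alpha(1-\eps)^3c_i>c_i$, so no such task exists. Hence $v(T)\ge\min\{\theta,v(A(c))\}$ for every $c$.

Put $t_i=\min\{v_i/\theta,1\}$. Using $\min\{1,\sum t_i\}\ge1-\prod(1-t_i)$ and independence,
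\[
\E\,v(T)\ge\theta\Big(1-\prod_i(1-z_it_i)\Big)\ge\theta\,(1-e^{-1/2})\ge\theta/3 .
\]

\paragraph{Case 2: $\sum_iz_i\min\{v_i,\theta\}<\theta/2$.}
Let $\Lambda=\{i:v_i>\theta\}$. Then $\sum_{i\in\Lambda}z_i<1/2$ and $\sum_{i\in\Lambda}z_iv_i\ge\mu/2-\theta/2\ge\mu/4$. Let the agent choose one task $j\in\Lambda$ and one bet $X\in\bets_j(\lambda_j)$, and award $(1-\eps)^{-2}(a+X(\omega_j))$. For $T\subseteq\Lambda$,
\[
V(T)=(1-\eps)^{-2}\Big(a+\E\max_{j\in T}g_j(G_{\sigma_j})\Big).
\]
The marginal score of task $j$ is at most $(1-\eps)^{-2}\Gamma_j(\lambda_j)$, with equality when $T$ is empty. So the agent never studies a task outside $A(c)\cap\Lambda$, and he studies $i$ when $A(c)\cap\Lambda=\{i\}$. That event has probability at least $z_i/2$. The expected value is thus at least $\mu/8$.

In both cases the budget is $1+O(\eps)$, and the expected value is at least $\theta/3\ge\eps^5\,\E\,\OPT(c)/1500$. \qed

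\subsection{Proof of Theorem~\ref{thm:seq}}

Use the range $a=b=1$. Call task $i$ eligible if $\Gamma_i(\lambda)=c_i/8$ has a solution, and let $\lambda_i$ be the smallest one. Put $\hat w_i=\lb_ic_i$. Let $A$ be a most valuable set of eligible tasks subject to $\sum_{i\in A}\min\{\hat w_i,1\}\le1$.

\paragraph{The mechanism obtains $v(A)/2$.}
Use the staged betting mechanism for $A$ with $R=100$ and $\alpha=17$. By Theorem~\ref{thm:link}, whenever the signals seen so far from $A$ have $W\le1/4$, each unstudied task $i\in A$ has marginal score at least $17c_i/16>c_i$. If $A$ is a single task, a reasonable agent therefore studies it. Otherwise $w(A)\le1/8$. Draw all signals in advance. By Markov's inequality, $W(\sigma_A)\le1/4$ with probability at least $1/2$. The terms of $W$ are nonnegative, so on this event a reasonable agent does not stop before he has studied all of $A$.

\paragraph{No rule with budget one obtains more than $17\,v(A)$.}
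Fix such a rule $S$ and an optimal strategy, which we may take to be deterministic. Let $T$ be the set that is studied, let $C=c(T)$, and let $U=S-C$.

At any history that is reached, the agent could stop and receive a nonnegative score. Hence his expected remaining cost is at most one, and in particular $\E C\le1$. The square $C^2$ is at most twice the sum, over all steps, of the cost of that step times the total cost from that step onward. The cost of a step is determined by the history before it, so $\E C^2\le2\E C\le2$. It follows that $\E U^2\le\E S^2+\E C^2\le3$.

Consider a history $\pi$ that is reached and at which the agent next studies task $i$. Let $f_\pi(\sigma_i,\omega_i)$ be the expected score minus the expected cost of all later tasks, given $\pi$, if the state of task $i$ is $\omega_i$ and he continues as though he had seen $\sigma_i$. The later costs do not depend on $\omega_i$, so $f_\pi\in[-1,1]$. His continuation utility at $\pi$ is $J=\E f_\pi-c_i\in[0,1]$. He could instead skip task $i$ and pretend to have seen any $\sigma_i$, so $\E_{\omega_i\sim D_i}f_\pi(\sigma_i,\omega_i)\le J$.

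Put $y_\pi=c_i+\Var f_\pi$. The function $(f_\pi-J)/2$ takes values in $[-1,1]$, has mean $c_i/2$, and has second moment at most $y_\pi/4$. Lemma~\ref{lem:convert} with $\lambda=2y_\pi/c_i$ gives $\Gamma_i(\lambda)\ge3c_i/16$. So task $i$ is eligible and $\hat w_i\le2y_\pi$.

If step $t$ occurs at history $\pi$ and studies task $i$, let $\xi_t=f_\pi(\sigma_i,\omega_i)-\E f_\pi$. After the agent stops, let $\xi_t=0$. Given the signals and states of the tasks studied earlier, $\xi_t$ has mean zero, so the $\xi_t$ are orthogonal. Moreover, $\E[U\mid\pi,\sigma_i,\omega_i]$ equals $f_\pi(\sigma_i,\omega_i)$ minus a function of $\pi$. Hence $\E[U\xi_t]=\E\xi_t^2$, and Bessel's inequality gives $\sum_t\E\xi_t^2\le\E U^2\le3$. Therefore
\[
\E\sum_{i\in T}\hat w_i\le2\Big(\E C+\sum_t\E\xi_t^2\Big)\le8 .
\]
First fit splits $T$ into at most $1+2\sum_{i\in T}\hat w_i$ sets that satisfy the constraint defining $A$. By subadditivity, $\E\,v(T)\le17\,v(A)$. \qed

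\end{document}
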